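# Detrended fluctuation analysis and spectral methods on a single record: the exact order of their agreement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare detrended fluctuation analysis (DFA), power spectrum analysis (PSA) and the variance ratio on an arbitrary finite series, with no stochastic model. For a record of length $N$ and box sizes in $[L,2L)$, the squared DFA curve of any order equals a fixed smoothing of the periodogram, which is also a fixed combination of variance ratios. The mean square relative error is at most a constant times $\rho\,(L/N+(\log\log L)/L)$, where $\rho$ measures the intermittency of the record. For bounded $\rho$ this order is exact: no function of the periodogram does better. We deduce that, when the error is small, a power law in DFA is equivalent to a power law in the spectrum.

**Keywords:** serial correlation, DFA, power spectrum, variance ratio, long memory, large sieve.

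## 1. Introduction

Physicists usually measure the memory of a financial series by DFA [1] or by the slope of the power spectrum. Econometricians often use the variance ratio [2]. Bianco [3] applied DFA and PSA to one-minute returns of the Italian index futures, to shuffled returns and to absolute returns. The two methods agreed with each other and with the econometric findings of Ref. [4]. That evidence leaves open whether the agreement is a property of the market or of the methods.

The existing theory rests on a model for the data. The expected DFA curve has been expressed through the spectrum [5,6] and through the autocovariance or the variogram [7,8]. Limit theorems are known for Gaussian long-memory processes [9] and for trend-stationary processes [10]. The closest work to ours is Kiyono's [11]. His Eq. (27) approximates the DFA curve of a single record by a smoothed periodogram. It is obtained by neglecting the cross terms between frequencies, on the assumption that the Fourier phases are uniformly distributed, and no error bound is given.

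In this paper we remove the assumption on the phases and find the exact order of the error. The cross terms can be large for one box size, but they cannot be large for many box sizes at once. The reason is arithmetic, and we express it through the large sieve [12]. To our knowledge this is the first result of its kind that holds for every series.

Sections 2 and 3 set up the methods and Section 4 describes the admissible data. Section 5 states and proves the results, and Section 6 concludes.

## 2. Power spectrum analysis

Let $x_1,\dots,x_N$ be real numbers, not all equal, with mean $\bar x$. The profile $y_s=\sum_{t\le s}(x_t-\bar x)$ has $y_0=y_N=0$, and we extend it periodically to $\mathbb Z$. Write $e(\theta)=e^{2\pi i\theta}$. For $1\le j<N$ the periodogram and its frequencies are
$$G_j=\frac1N\Big|\sum_{s=1}^N x_s\,e(-js/N)\Big|^2,\qquad \lambda_j=\frac{2\pi}{N}\min(j,N-j).$$
The periodogram of the profile is $G_j^y=G_j/(4\sin^2(\lambda_j/2))$. PSA looks for a law $G_j\sim\lambda_j^{-\eta}$.

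We use the circular form of the variance ratio, $V(h)/(hV(1))$, where
$$V(h)=\frac1N\sum_{t=1}^N(y_{t+h}-y_t)^2=\frac1N\sum_{j=1}^{N-1}4\sin^2(h\lambda_j/2)\,G^y_j .$$

## 3. Detrended Fluctuation Analysis

Fix an order $m\ge1$; Ref. [3] does not specify one, and $m=1$ is the original choice [1]. Throughout, $c$ and $C$ are positive constants that depend only on $m$ unless stated otherwise, and $\asymp$ means equality up to such constants. Intervals are sets of integers.

Let $E(I)$ be the residual sum of squares of the least squares fit to $y$, on the interval $I$, by a polynomial of degree at most $m$. It increases with $I$. For a box size $n$, DFA has two steps:

- cut the first $N'=n\lfloor N/n\rfloor$ points into non-overlapping boxes of length $n$;
- compute $F^2(n)=\frac1{N'}\sum_{k=0}^{N'/n-1}E(kn,kn+n]$.

One then looks for a law $F(n)\sim n^\alpha$.

The spectral counterpart of $F^2$ is the discrete form of the approximation of Ref. [11]:
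$$S(n)=\frac1N\sum_{j=1}^{N-1}K_n(\lambda_j)\,G^y_j,\qquad K_n(\lambda)=\frac1n\min_{\deg p\le m}\sum_{r=1}^n|e^{i\lambda r}-p(r)|^2 .$$
Let $P_n$ be the orthogonal projection onto these polynomials on $\{1,\dots,n\}$, and put $W_n(h)=\frac1n\sum_{r=1}^{n-h}(P_n)_{r,r+h}$. The next lemma also holds for $m=0$. Its identities are sample versions of those in Refs. [6–8].

**Lemma 1.** *Let $n\ge m+2$. Then*
$$S(n)=\frac1{Nn}\sum_{t=0}^{N-1}E(t,t+n]=\sum_{h=1}^{n-1}W_n(h)V(h).\tag{1}$$
*In particular, $S(n)$ is the mean of $F^2(n)$ over the $N$ cyclic shifts of the data. Moreover,*
$$K_n(\lambda)\asymp\min\{1,(n\lambda)^{2m+2}\},\qquad 0<\lambda\le\pi.\tag{2}$$

*Proof.* The first equality in (1) is Parseval's identity in $t$. The rows of $P_n$ sum to one, so $E(t,t+n]=\sum_{r<r'}(P_n)_{rr'}(y_{t+r}-y_{t+r'})^2$. This gives the second equality.

The upper bound in (2) follows by taking $p=0$ or a Taylor polynomial. For the lower bound, apply the difference of order $m+1$ and step $d$ to $e^{i\lambda r}-p(r)$:
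$$\big(n-(m+1)d\big)\,|2\sin(\lambda d/2)|^{2m+2}\le4^{m+1}nK_n(\lambda).$$
Take $d=\min\{\max(1,\lfloor n/(2m+2)\rfloor),\lfloor\pi/\lambda\rfloor\}$. Then $n-(m+1)d\ge n/(m+2)$ and $c\min(1,n\lambda)\le\lambda d\le\pi$, which gives (2). ∎

## 4. Description of the data

The data are arbitrary. Let $L$ be an integer larger than a constant depending on $m$, and let $N\ge5L$. For $k=1,\dots,M=\lceil N/L\rceil$ define blocks, enlarged blocks and local variances by
$$B_k=((k-1)L,kL],\qquad B_k^*=((k-3)L,(k+2)L],\qquad\sigma_k^2=E(B_k^*)/L .$$
Write $\langle\cdot\rangle$ for the mean over $k$, and put
$$\rho=\frac{\langle\sigma^4\rangle}{\langle\sigma^2\rangle^2},\qquad\delta=\frac LN+\frac{\log\log L}{L}.$$
The ratio $\rho\ge1$ is large only if a small fraction of the blocks have variances far above the mean. To cover such records as well, we define
$$\varepsilon(L)=\frac1{\langle\sigma^2\rangle}\inf_{0<\tau\le\infty}\Big\{\delta^{1/2}\big\langle\sigma^4\mathbf 1_{\sigma^2\le\tau}\big\rangle^{1/2}+\big\langle\sigma^2\mathbf 1_{\sigma^2>\tau}\big\rangle\Big\}.$$
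Taking $\tau=\infty$ shows that $\varepsilon^2\le\rho\delta$. Along a sequence of records with $\delta\to0$, uniform integrability of the ratios $\sigma_k^2/\langle\sigma^2\rangle$ is enough to give $\varepsilon\to0$.

**Lemma 2.** *For $L\le n<2L$ we have $S(n)\asymp\langle\sigma^2\rangle$ and $F^2(n)\le C\langle\sigma^2\rangle$.*

*Proof.* A window of length $n$ that starts in $B_k$ lies in $B_k^*$. With (1), this gives both upper bounds. Conversely, $B_k^*\subset(t,t+6L]$ for the $L$ values $t\in B_{k-3}$, so $\langle\sigma^2\rangle\le CS(6L)$. Finally, $S(6L)\le CS(n)$ by (2). ∎

## 5. Methodology and results

### 5.1. Statement of the results

We compare $F^2$ with $S$ over an octave of box sizes, in the norm $\|f\|^2=\frac1L\sum_{L\le n<2L}|f(n)|^2$.

**Theorem 1.** *For every series,*
$$\Big\|\frac{F^2}{S}-1\Big\|^2\le C\varepsilon(L)^2\le C\rho\Big(\frac LN+\frac{\log\log L}{L}\Big).$$

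Thus $|F^2(n)/S(n)-1|\le t$ for all but a fraction $C\rho\delta/t^2$ of the box sizes. Some exceptions must be allowed. If $n_0\mid N$ and the profile is a sawtooth that is linear on each box of size $n_0$, then $F(n_0)=0<S(n_0)$.

Both terms of $\delta$ are needed, whatever function of the spectrum is used in place of $S$.

**Theorem 2.** *For all $L\ge C$ and $N\ge CL$ there are two series with the same periodogram and with $\rho\le C$ whose DFA curves $F_1,F_2$ satisfy*
$$\Big\|\frac{F_1^2-F_2^2}{S}\Big\|^2\ge c\Big(\frac LN+\frac{\log\log L}{L}\Big).$$

The two series also have the same variance ratios. By the triangle inequality, any rule that predicts $F^2$ from the periodogram or the variance ratios has mean square relative error at least $c\delta/4$ on one of them. So $\delta$ is the minimax order, and $S$ attains it.

Theorem 1 has the following consequences for fitted exponents and for random data.

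**Corollary 1.** *Let $L_1,\dots,L_r$, $r\ge2$, be scales as in Section 4 with $L_{k+1}\ge4L_k$. Choose each $n_k$ uniformly in $[L_k,2L_k)$. Let $\hat\alpha_F$ and $\hat\alpha_S$ be the least squares slopes of $\log F(n_k)$ and $\frac12\log S(n_k)$ against $\log n_k$. For every series and $0<t\le\frac12$, we have $|\hat\alpha_F-\hat\alpha_S|\le3t$ with probability at least $1-Ct^{-2}\sum_k\varepsilon(L_k)^2$.*

*Proof.* By Chebyshev's inequality, with this probability $|F^2/S-1|\le t$ at every $n_k$. The ordinates of the two regressions then differ by at most $t$. The abscissae have standard deviation at least $\frac12\log2>\frac13$. ∎

**Corollary 2.** *Suppose the data are random and, for some $\mu$, $R$ and $\alpha>0$,*
$$\mathbb E\Big|\sum_{a<s\le b}(x_s-\mu)\Big|^4\le R(b-a)^{4\alpha}\qquad(0\le a<b\le N).$$
*Then $\mathbb E\|F^2-S\|^2\le C_{m,\alpha}\,R\,\delta\,L^{4\alpha}$.*

*Proof.* Replacing $\bar x$ by $\mu$ adds a linear function to the extended profile, so it does not change $\sigma_k$. An increment of the new profile within $B_k^*$ is a sum over at most two intervals of the record. Hence $\mathbb E\sigma_k^4\le C_{m,\alpha}RL^{4\alpha}$. Theorem 1 and Lemma 2 give $\|F^2-S\|^2\le C\delta\langle\sigma^4\rangle$, and we take expectations. ∎

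No stationarity or mixing is needed here. The hypothesis holds for fractional Gaussian noise. By Burkholder's inequality it also holds, with $\alpha=\frac12$, for all martingale differences with bounded fourth moments.

We turn to power laws. Take a sequence of series with $L\to\infty$ and $L/N\to0$, and normalising constants $a_N>0$. Let $\nu_N$ be the measure that puts mass $G^y_j/(Na_N)$ at $L\lambda_j$ for each $j$. For $0<\alpha<k+1$, we say that $\mathrm P_k(\alpha)$ holds if
$$\int f\,d\nu_N\to\int_0^\infty f(v)\,v^{-2\alpha-1}dv$$
for all continuous $f$ on $(0,\infty)$ with $f(v)=O(\min(1,v^{2k+2}))$. This is the band-averaged form of $G_j\sim\lambda_j^{-\eta}$, with $\eta=2\alpha-1$. It includes the requirement that frequencies far from $1/L$ do not dominate. Put
$$\Lambda_m(\alpha)=\frac{(m+1)\sqrt\pi\;\Gamma(\alpha)\,\Gamma(m+1-\alpha)}{4^{\alpha+1}\,\Gamma(\alpha+\frac32)\,\Gamma(m+2+\alpha)}.$$

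**Theorem 3.** *Suppose that $\varepsilon(\lfloor uL\rfloor)\to0$ for every $u>0$.*

*(i) For $0<\alpha<m+1$, $\mathrm P_m(\alpha)$ holds if and only if $F^2(\lfloor uL\rfloor)/a_N\to\Lambda_m(\alpha)u^{2\alpha}$ in measure on compact subintervals of $(0,\infty)$.*

*(ii) For $0<\alpha<1$, $\mathrm P_0(\alpha)$ holds if and only if $V(\lfloor uL\rfloor)/a_N\to\pi u^{2\alpha}/(\Gamma(2\alpha+1)\sin\pi\alpha)$ uniformly for bounded $u\ge0$. Also, $\mathrm P_0(\alpha)$ is equivalent to $\mathrm P_m(\alpha)$ together with*
$$\lim_{v_0\to0}\limsup_N\int_0^{v_0}v^2\,d\nu_N=0.$$

The last condition excludes a slow drift of the mean, which the variance ratio sees and DFA removes. The first statement in (ii) is a sample analogue of a theorem of Deligiannidis and Utev [13] for stationary sequences.

### 5.2. A large sieve inequality for sawtooth functions

Let $\psi_n$ be the $n$-periodic function with $\psi_n(r)=r/n-(n+1)/(2n)$ for $1\le r\le n$. It has mean zero.

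**Lemma 3.** *For real numbers $w_n$, $L\le n<2L$,*
$$\sum_{s=1}^N\Big(\sum_nw_n\psi_n(s)\Big)^2\le CNL\delta\sum_nw_n^2 .$$

*Proof.* We use the dual form of the weighted large sieve [12, Theorem 1]. If the points $\theta_r$ are distinct modulo 1, and $d_r$ is the distance modulo 1 from $\theta_r$ to the nearest other point, then
$$\sum_{s=1}^N\Big|\sum_rb_re(s\theta_r)\Big|^2\le\sum_r\Big(N+\frac3{2d_r}\Big)|b_r|^2 .$$

The coefficient of $e(hs/n)$ in $\psi_n(s)$ has modulus $1/(2n\sin(\pi h/n))$ for $0<h<n$. Reducing the fractions $h/n$, we get $\sum_nw_n\psi_n(s)=\sum_{a/q}b_{a/q}e(as/q)$, where $2\le q<2L$, $0<a<q$, $(a,q)=1$ and
$$|b_{a/q}|\le\frac{q}{4L\min(a,q-a)}\sum_{n:\,q\mid n}|w_n| .$$
There are at most $2L/q$ multiples of $q$ below $2L$. The Cauchy–Schwarz inequality therefore gives $\sum_a|b_{a/q}|^2\le C(q/L)\sum_{n:\,q\mid n}w_n^2$.

The fraction $a/q$ is at distance at least $1/(2Lq)$ from the others. So the sum in the lemma is at most
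$$C\sum_nw_n^2\sum_{q\mid n}\Big(\frac{Nq}{L}+3q^2\Big).$$
Now use $\sum_{q\mid n}q\le Cn\log\log n$ [14, Theorem 323], $\sum_{q\mid n}q^2\le2n^2$, and $NL\delta=L^2+N\log\log L$. ∎

### 5.3. Proof of Theorem 1

The plan is to write $F^2-S$ as a correlation with $\psi_n$ and then apply Lemma 3.

*Step 1: one-sided fits.* Let $\phi_n^\pm(s)$ be the value at $s$ of the polynomial fitted to $y$ on $s,s\pm1,\dots,s\pm(n-1)$. Then
$$\phi_n^\pm(s)=\sum_{j=0}^{n-1}\kappa_n(j)\,y_{s\pm j},\qquad\kappa_n(j)=\frac1n\mathbf v(0)^{\!\top}H_n^{-1}\mathbf v(j/n),$$
where $\mathbf v(t)=(1,t,\dots,t^m)^\top$ and $H_n=\frac1n\sum_{j=0}^{n-1}\mathbf v(j/n)\mathbf v(j/n)^\top$. The entries of $H_n$ are polynomials in $1/n$, and their constant terms form the invertible Hilbert matrix. Hence, for large $n$ and $0\le j<n$,
$$|\kappa_n(j)|\le C/n,\qquad|\kappa_{n+1}(j)-\kappa_n(j)|\le C/n^2.\tag{3}$$

By the deletion formula of least squares, removing the point $s$ from the fit lowers the residual sum of squares by
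$$D_n^\pm(s)=\frac{(y_s-\phi_n^\pm(s))^2}{1-\kappa_n(0)}.$$
Put $Q_n=D_n^--D_n^+$. The term $y_s^2$ cancels, leaving
$$Q_n(s)=\frac{(\phi_n^+-\phi_n^-)(2y_s-\phi_n^+-\phi_n^-)}{1-\kappa_n(0)}.$$

Let $s\in B_k$ and $L\le n<2L$. Subtracting a polynomial of degree at most $m$ from $y$ does not change $D_n^\pm$. We may therefore replace $y$ by its residual $z$ on $B_k^*$, which has $\sum_{B_k^*}z^2=L\sigma_k^2$. After this replacement, (3) gives
$$|\phi_n^\pm|\le C\sigma_k,\qquad|\phi_{n+1}^\pm-\phi_n^\pm|\le CL^{-1}(\sigma_k+|z_{s\pm n}|).$$
It follows that $|Q_n(s)|\le C\sigma_k(\sigma_k+|z_s|)$ and
$$|Q_{n+1}(s)-Q_n(s)|\le CL^{-1}(\sigma_k+|z_s|)(\sigma_k+|z_{s-n}|+|z_{s+n}|).$$
Summing, we obtain
$$\sum_{s\in B_k}D_n^\pm(s)\le CL\sigma_k^2,\qquad\sum_{s\in B_k}Q_n(s)^2\le CL\sigma_k^4,\tag{4}$$
$$\sum_{n=L}^{2L-2}\sum_{s\in B_k}|Q_{n+1}(s)-Q_n(s)|^2\le C\sigma_k^4.\tag{5}$$

*Step 2: summation by parts in time.* Write $E_t=E(t,t+n]$. Comparing both $E_t$ and $E_{t-1}$ with $E(t,t+n-1]$ gives
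$$E_t-E_{t-1}=D_n^-(t+n)-D_n^+(t).$$
Summation by parts in each box gives
$$N'F^2(n)-\frac1n\sum_{t=0}^{N'-1}E_t=\sum_{t=1}^{N'}\psi_n(t)(E_t-E_{t-1})-\frac{n-1}{2n}(E_{N'}-E_0).$$
Since $\psi_n(t+n)=\psi_n(t)$, we may shift the terms $D_n^-(t+n)$ back by $n$. We then replace $N'$ by $N$ and use (1):
$$F^2(n)-S(n)=\frac1N\sum_{s=1}^N\psi_n(s)Q_n(s)+O\Big(\frac1M\Big[\langle\sigma^2\rangle+\sum_{k\in\partial}\sigma_k^2\Big]\Big).\tag{6}$$
Here $\partial$ indexes the blocks, at most five, that meet $[1,2L]\cup(N-2L,N]$. The remainder collects $(N-N')F^2/N$, the terms $E_t$ with $t=0$ or $N'\le t\le N$, and the values of $D_n^\pm$ on those blocks. They are bounded by Lemma 2, by $E_t\le L\sigma_k^2$ for $t+1\in B_k$, and by (4), respectively.

*Step 3: summation by parts in the box size.* Fix $\tau$. Call a block good if $\sigma_k^2\le\tau$, and write
$$\Sigma=\langle\sigma^4\mathbf 1_{\sigma^2\le\tau}\rangle,\qquad\Sigma'=\langle\sigma^2\mathbf 1_{\sigma^2>\tau}\rangle.$$
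By Cauchy–Schwarz and $1/M\le\delta$, the remainder in (6) is $O((\delta\Sigma)^{1/2}+\Sigma')$. By (4), the blocks that are not good contribute $O(\Sigma')$ to the main term.

Let $\mathcal G$ be the set of $s\in[1,N]$ in good blocks, and put $U(n)=\sum_{s\in\mathcal G}\psi_n(s)Q_n(s)$. Take real weights with $\sum w_n^2=1$, and put $\Psi_\ell=\sum_{L\le n\le\ell}w_n\psi_n$. With inner products and norms $|\cdot|_2$ taken in $\ell^2(\mathcal G)$,
$$\sum_nw_nU(n)=(Q_{2L-1},\Psi_{2L-1})-\sum_{\ell=L}^{2L-2}(Q_{\ell+1}-Q_\ell,\Psi_\ell).$$
Lemma 3 gives $|\Psi_\ell|_2\le C(NL\delta)^{1/2}$ for every $\ell$. By (4), (5) and Cauchy–Schwarz in $\ell$,
$$|Q_{2L-1}|_2+\sum_\ell|Q_{\ell+1}-Q_\ell|_2\le C(LM\Sigma)^{1/2}\le C(N\Sigma)^{1/2}.$$
Taking the supremum over the weights gives $\sum_nU(n)^2\le CN^2L\delta\Sigma$, that is, $\|U/N\|^2\le C\delta\Sigma$.

Thus $\|F^2-S\|\le C((\delta\Sigma)^{1/2}+\Sigma')$ for every $\tau$. Lemma 2 completes the proof. ∎

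### 5.4. Proof of Theorem 2

Every real $N$-periodic sequence is a profile up to an additive constant. It is enough to find such a sequence $y$ with
$$\frac1N\sum_{s=1}^Ny_s^4\le C,\qquad S(n)\ge c\ \ (L\le n<2L),\qquad\|F^2-S\|^2\ge c\delta.\tag{7}$$
Indeed, the first two properties are invariant under cyclic shifts, and they imply $\rho\le C$ and $S\asymp1$. Since $S$ is the mean of $F^2$ over the shifts, some shift has a DFA curve $F_2$ with $\|F^2-F_2^2\|\ge\|F^2-S\|$. Shifts preserve the periodogram.

*Step 1: a modulated wave.* Extend the quadratic form $F^2(n)-S(n)$ to a Hermitian form $\Delta_n(\cdot,\cdot)$ on complex $N$-periodic sequences. For $1\le s\le N$ put
$$u_s=e^{i\omega s},\qquad v_s=u_s\overline{\xi_s},\qquad\omega=X/L.$$
The constant $X\ge1$ and the sequence $\xi$ are chosen below.

On a window $(t,t+n]\subset[1,N]$, the residual of $u$ is $u_sg_n(s-t)$, where $g_n$ does not depend on $t$. Riemann sums give
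$$g_n(r)=\gamma_{\omega n}(r/n)+O(1/L),\qquad\gamma_\chi(t)=1-e^{-i\chi t}\pi_\chi(t).$$
Here $\pi_\chi$ is the projection of $e^{i\chi t}$ onto polynomials of degree at most $m$ in $L^2[0,1]$. Let $\tilde g_n$ be $g_n$ minus its mean, extended with period $n$. By (1), and bounding trivially the terms within $2L$ of the ends,
$$\Delta_n(u,v)=\frac1N\sum_{s=1}^N\tilde g_n(s)\xi_s+O\Big(\frac LN\max|\xi|\Big).\tag{8}$$

The kernel of the projection is a sum of products of Legendre polynomials. It equals $(m+1)^2$ at $(0,0)$ and $(1,1)$, and $(-1)^m(m+1)$ at $(0,1)$. Integrating by parts,
$$J(\chi):=\gamma_\chi(1)-\gamma_\chi(0)=\frac{2(m+1)\big[(-1)^m\cos\chi-(m+1)\big]}{i\chi}+O(\chi^{-2}).$$
As $m\ge1$, we can fix $X$ so that $|J|\ge c$ on $[X,2X]$. Further integrations by parts give, for $1\le h<n$,
$$\frac1n\sum_{r=1}^n\tilde g_n(r)e(-hr/n)=-\frac{J(\omega n)}{2\pi ih}+O(h^{-2}+h/L).\tag{9}$$

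In Steps 2 and 3 we construct $\xi$ with
$$\frac1N\sum_s|\xi_s|^4\le7,\qquad\|\Delta(u,v)\|^2\ge c\delta.\tag{10}$$

*Step 2: the term $L/N$ is the larger one.* Cut $[1,N]$ into cells of length $\lfloor\theta L\rfloor$. Let $\xi$ be an independent random sign on each cell.

Since $|J|\ge c$, one of $\gamma_\chi(0)$ and $\gamma_\chi(1)$ differs from the mean of $\gamma_\chi$ by at least $c/2$. The functions $\gamma_\chi$, $X\le\chi\le2X$, are uniformly Lipschitz. So, for a small constant $\theta$, every period of $\tilde g_n$ contains a cell on which $|\sum\tilde g_n|\ge cL$.

The main term of (8) therefore has second moment at least $cL/N$ for each $n$. Averaging over $n$, some choice of signs gives it norm at least $c(L/N)^{1/2}$. This dominates the error $O(L/N)$ when $N\ge CL$, and (10) follows.

*Step 3: the term $(\log\log L)/L$ is the larger one.* Now $N\ge L^{3/2}$. We use a set of divisors, as in Gál's lower bound for sums of greatest common divisors [15]. Put
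$$Z=\lfloor(\log L)^{1/4}\rfloor,\qquad A=(Z!)^Z\le e^{Z^3}=L^{o(1)}.$$
Counting exponents prime by prime, the multiples of $Z!$ make up a fraction at least $(1-1/Z)^Z\ge\frac14$ of the divisors of $A$. For $Y=(5/4)^j$, $j\ge0$, let
$$\mathcal N=\{a\mid A:\ Z!\mid a,\ Y\le a<5Y/4\},\qquad\mathcal Q=\{b\mid A:\ Y/Z\le b<5Y/4\}.$$
As $j$ varies, the sets $\mathcal N$ partition those multiples, while each divisor lies in $O(\log Z)$ of the sets $\mathcal Q$. So we can fix $Y\le A$ with $\mathcal N\ne\emptyset$ and $|\mathcal N|\ge c|\mathcal Q|/\log Z$.

By the prime number theorem there is a set $\mathcal P$ of $A$ primes in $[A^2,5A^2/4]$. Put $T=\lceil L/(A^2Y)\rceil$. The numbers $Tpa$, with $p\in\mathcal P$ and $a\in\mathcal N$, are distinct and lie in $[L,2L)$. For signs $\zeta_p$, define
$$\xi_s=A^{-1/2}\sum_{p\in\mathcal P}\zeta_p\,\xi^{(p)}_s,\qquad\xi^{(p)}_s=|\mathcal Q|^{-1/2}\sum_{b\in\mathcal Q}e\Big(\frac{-s}{Tpb}\Big).$$
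Each product averaged below has a period dividing some $TApp'\le L^{1+o(1)}$, and all sizes and numbers of terms are at most a fixed power of $A$. So replacing averages over $[1,N]$ by averages over a period costs $L^{-1/2+o(1)}$ in total. The error in (8) is of the same order.

Let $n=Tpa$. The period mean of $\tilde g_n(s)e(-s/(Tp'b))$ vanishes unless $Tp'b\mid n$, that is, unless $p'=p$ and $b\mid a$. In that case it is given by (9) with $h=a/b$. These values of $h$ include $1,\dots,Z$ and are at most $5Z/4$. Therefore, for any signs,
$$|\Delta_n(u,v)|\ge\frac{c\log Z-C}{(A|\mathcal Q|)^{1/2}}.$$
Summing over the $A|\mathcal N|$ values of $n$, we get for large $L$
$$\|\Delta(u,v)\|^2\ge\frac{c\,|\mathcal N|\log^2Z}{L\,|\mathcal Q|}\ge\frac{c\log Z}L\ge c\delta.$$

It remains to choose the signs. For independent random signs,
$$\mathbb E|\xi_s|^4\le3A^{-2}\sum_{p,p'}|\xi^{(p)}_s|^2|\xi^{(p')}_s|^2.$$
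The function $|\xi^{(p)}|^2$ is at most $A$ and has mean 1. Its frequencies have the form $j/(TpA)$ with $|j|<A<p$. Hence, for $p\ne p'$, no two nonzero frequencies cancel, and the product has period mean 1. For $p=p'$ the mean is at most $A$. The average of $\mathbb E|\xi_s|^4$ is thus at most $6+o(1)$, and some choice of signs satisfies (10).

*Step 4: passing to a real series.* Write $\Delta[w]=\Delta(w,w)$. For $\beta>0$,
$$4\beta\,\Delta(u,v)=\sum_{k=0}^3i^k\Delta[u+i^k\beta v],\qquad\Delta[w]=\Delta[\operatorname{Re}w]+\Delta[\operatorname{Im}w].$$
So one of the eight real or imaginary parts $y$ of the sequences $u+i^k\beta v$ has $\|\Delta[y]\|\ge\frac\beta2\|\Delta(u,v)\|$.

For $\operatorname{Re}u$ and $\operatorname{Im}u$, summing a geometric series in (1) gives $S(n)=\frac12K_n(\omega)+O(L/N)$. By (2) this is at least $c$ when $N\ge CL$. Moreover, $S^{1/2}$ is a seminorm, bounded by the root mean square of the sequence. Choosing $\beta$ to be a small constant keeps $S\ge c$ for $y$. This proves (7). ∎

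### 5.5. Proof of Theorem 3

*The limiting kernel.* In this paragraph and the next we allow $m=0$. Expanding $e^{ivt}$ in Legendre polynomials on $[0,1]$ shows that, locally uniformly in $v$,
$$K_n(v/n)\to K(v)=1-\sum_{k=0}^m(2k+1)j_k(v/2)^2,$$
where $j_k$ is the spherical Bessel function. The recurrence $(2k+1)j_k'=kj_{k-1}-(k+1)j_{k+1}$ makes the derivative telescope:
$$K'(v)=(m+1)\,j_m(v/2)\,j_{m+1}(v/2).$$
Integration by parts, the Weber–Schafheitlin integral [16, Eq. 10.22.57] and the duplication formula now give
$$\int_0^\infty K(v)\,v^{-2\alpha-1}dv=\Lambda_m(\alpha),\qquad0<\operatorname{Re}\alpha<m+1.\tag{11}$$
The function $\Lambda_m$ has no zeros in this strip.

*The equivalence for $S$.* We show that $\mathrm P_m(\alpha)$ is equivalent to
$$S(\lfloor uL\rfloor)/a_N\to\Lambda_m(\alpha)u^{2\alpha}\quad\text{locally in measure.}\tag{12}$$
The left side equals $\int K_{\lfloor uL\rfloor}(v/L)\,d\nu_N(v)$. So $\mathrm P_m(\alpha)$ implies (12), by (2) and (11).

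Conversely, assume (12). Using it on $[u,2u]$ together with (2), we get for every $u>0$
$$\limsup_N\int\min\{1,(uv)^{2m+2}\}\,d\nu_N\le C'u^{2\alpha},$$
with $C'$ independent of $u$. Since $0<\alpha<m+1$, letting $u\to0$ and $u\to\infty$ shows that the measures $\min(1,v^{2m+2})\nu_N$ are bounded and tight on $(0,\infty)$. Let $\min(1,v^{2m+2})\nu$ be a subsequential limit. Then $\nu(v,\infty)\le C'v^{-2\alpha}$. Also $\int K(uv)\,d\nu=\Lambda_m(\alpha)u^{2\alpha}$ for almost every $u$, and so for every $u$ by continuity.

Put $\mu=v^{2\alpha}\nu-dv/v$ and $k(v)=v^{-2\alpha}K(v)$. Then $|\mu|[v,2v]$ is bounded in $v$, and $\int k(uv)\,d\mu=0$ for all $u$. In the variable $\log v$, the function $k$ is integrable, and by (11) its Fourier transform never vanishes. By Wiener's theorem [17, Chapter 9], the translates of $k$ span a dense subspace of $L^1$.

The convolution of $\mu$ with any continuous function of compact support is bounded and annihilates these translates, so it is zero. Hence $\mu=0$. This identifies every subsequential limit and proves $\mathrm P_m(\alpha)$.

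*Conclusion.* By Theorem 1, $F^2(\lfloor uL\rfloor)/S(\lfloor uL\rfloor)\to1$ locally in measure. This proves (i).

For (ii), note that $V(\lfloor uL\rfloor)/a_N=\int4\sin^2(\lfloor uL\rfloor v/2L)\,d\nu_N$. For bounded $u$ the integrands are $O(\min(1,v^2))$ and equicontinuous. Moreover,
$$\int_0^\infty4\sin^2(v/2)\,v^{-2\alpha-1}dv=\frac{\pi}{\Gamma(2\alpha+1)\sin\pi\alpha}.$$
So $\mathrm P_0(\alpha)$ gives the stated limit of $V$.

Conversely, for $m=0$ we have $W_n(h)=(n-h)/n^2$ and $\Lambda_0(\alpha)=\pi/(\Gamma(2\alpha+3)\sin\pi\alpha)$. By (1), the limit of $V$ then gives (12) for $m=0$, and hence $\mathrm P_0(\alpha)$. The last assertion of (ii) follows by splitting each test function near $v=0$. ∎

## 6. Concluding remarks

The agreement between DFA, PSA and the variance ratio reported in Ref. [3] is a property of the methods. It holds for returns, shuffled returns, absolute returns and any other record, provided $\varepsilon(L)$ is small. For records of bounded intermittency, the worst mean square gap has exact order $L/N+(\log\log L)/L$. In this regime the DFA curve carries almost no information beyond the periodogram, so its agreement with the other two methods is not independent evidence of memory.

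The results have three limits. The constants are not computed, so we make no numerical claim for records as short as the 495 daily returns of Ref. [3]. The comparison is with the smoothed periodogram, not with a regression on the logarithms of the raw ordinates. Finally, $\rho$ includes the blocks where the two ends of the record are joined, so it can be large for strongly trending data. Extending the bound to tapered periodograms and to multifractal DFA is a natural next step.
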